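\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pos}{\mathrm{pos}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Monadic NIP and labelled growth rates]{Monadic NIP and labelled growth rates of primitive $\omega$-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B07, 03C15 (primary), 03C45, 05A16 (secondary)}

\begin{document}

\begin{abstract}
Let $M$ be $\omega$-categorical and primitive, and let $F_M(n)$ count the orbits of $\Aut(M)$ on $n$-tuples of distinct elements. We prove that either $M$ is highly homogeneous or $F_M(n)\geq 2^n n!/p(n)$ for some polynomial $p$. This raises the base in Merola's theorem from about $1.324$ to the optimal value $2$. It settles the labelled form of Macpherson's problem on the growth of primitive groups, and implies the unlabelled form. The proof uses monadic NIP to separate the structures that admit coding from those that decompose along indiscernible sequences.
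\end{abstract}

\maketitle

\section{Introduction}

Cameron's theory of oligomorphic permutation groups attaches two counting sequences to a countable $\omega$-categorical structure $M$. The \emph{unlabelled growth rate} $f_M(n)$ is the number of orbits of $\Aut(M)$ on $n$-sets. The \emph{labelled growth rate} $F_M(n)$ is the number of orbits on $n$-tuples of distinct elements. If $f_M(n)=1$ for all $n$, then $M$ is \emph{highly homogeneous}, and is one of the five reducts of $(\Q,<)$ \cite{Cam76}.

All other primitive structures have many orbits. Macpherson \cite{Mac} proved that $f_M(n)\geq c^n/p(n)$ for an absolute constant $c>1$ and some polynomial $p$, and conjectured that one can take $c=2$. Merola \cite{Mer} proved the stronger inequality $F_M(n)\geq c^n n!/p(n)$. Cameron's survey \cite{Cam09} records her value $c\approx 1.324$, and notes that no example is known with a base below $2$. The unlabelled conjecture has since been proved by Simon \cite{Sim} and Braunfeld \cite{Br}, but we know of no later improvement to the labelled bound. Our main result gives the optimal base.

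\begin{theorem}\label{thm:main}
Suppose $M$ is $\omega$-categorical and primitive, and is not highly homogeneous. Then there is a polynomial $p$ such that
\[F_M(n)\geq \frac{2^n n!}{p(n)}.\]
\end{theorem}

Since $f_M(n)\geq F_M(n)/n!$, this contains the theorem of Simon and Braunfeld. It does not follow from that theorem, nor from Bodor's classification of the structures whose unlabelled growth is below $2^n/p(n)$ \cite{Bodor}. The reason is that finite substructures may have exponentially many automorphisms. For instance, the leaves of the generic binary tree have unlabelled growth about $2.483^n$, yet they are extremal for Theorem \ref{thm:main} (Example \ref{ex:sharp}). The unlabelled arguments can discard tree-like structures, whereas we have to count them with no exponential loss.

The strategy comes from \cite{Br}. There, monadic stability divides the stable structures into those that admit coding, and so have many orbits, and those that decompose. We make the same division with monadic NIP, using the characterizations of Braunfeld and Laskowski \cite{BL}. On the tame side we obtain the following, which does not need primitivity.

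\begin{theorem}\label{thm:insert}
Suppose $M$ is $\omega$-categorical, and there is no polynomial $p$ with $F_M(n)\geq 2^n n!/p(n)$. Then $M$ is monadically NIP. Moreover, let $J=(a_s:s\in\R)$ be an indiscernible sequence of elements that is not totally indiscernible. If $J$ is not indiscernible over an element $b$, then there is a unique $s$ such that replacing $a_s$ by $b$ leaves $J$ indiscernible.
\end{theorem}

Such a sequence therefore decomposes part of the structure into linearly ordered pieces. Primitivity forces each piece with at least two elements to contain a copy of an interval of pieces. If the pieces can be refined to points, then $M$ is highly homogeneous. Otherwise we find either two nested linear orders or a binary tree, and each yields the bound of Theorem \ref{thm:main}.

Counting with linear orders found inside an unstable structure is Simon's method in \cite{Sim}, although we do not use the results of that paper. The subsets we call modules are a weak form of Jordan sets, and the proof of Lemma \ref{lem:noties} adapts a standard argument on connected unions of Jordan sets (see \cite{AN}).

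\subsection{Conventions and notation}
Throughout, $M$ is a countably infinite $\omega$-categorical structure, and inequalities between growth rates are asserted for all large $n$. We call $M$ \emph{primitive} if its only $\emptyset$-definable equivalence relations are equality and the universal relation. This implies that $\Aut(M)$ is transitive.

We work in a monster model $\C$ of the theory of $M$. A \emph{conjugate} of an object is its image under an automorphism of $\C$. Every $\Aut(\C)$-invariant relation is $\emptyset$-definable, so primitivity and the growth rates can be read off in $\C$. We write $\bar a\equiv_B\bar b$ if the tuples have the same type over $B$. For large $B$, this and indiscernibility over $B$ refer to all finite subsets of $B$.

Concatenation of sequences is written $+$. If $J$ is a sequence and $K$ is a set of indices, then $J_K$ is the corresponding subsequence. The notation $J_{<s}$ and $J_{>s}$ is used similarly.

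\section{Monadic NIP}

We collect here the model theory that we need. A general reference is \cite{Guide}.

\begin{definition}
A theory is \emph{monadically NIP} (respectively, \emph{monadically stable}) if all expansions of its models by unary predicates are NIP (respectively, stable).

It \emph{admits coding on tuples} if there are a formula $\phi(\bar x,\bar y,z)$ with parameters, tuples $(\bar a_s:s\in\Q)$, and distinct elements $(c_{s,t}:s<t)$ such that, for all $s<t$, the only one of these elements satisfying $\phi(\bar a_s,\bar a_t,z)$ is $c_{s,t}$.

It is \emph{dp-minimal} if, for any two infinite sequences that are mutually indiscernible over a set $B$, and any element $c$, one of the sequences is indiscernible over $Bc$.

It has \emph{endless indiscernible triviality} if an indiscernible sequence without endpoints is indiscernible over a set $B$ whenever it is indiscernible over each element of $B$. We shorten this to \emph{triviality}.
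\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{thm:BL}
For a complete theory with an infinite model, the following are equivalent.
\begin{enumerate}
\item It is monadically NIP.
\item It does not admit coding on tuples.
\item It is dp-minimal and has endless indiscernible triviality.
\end{enumerate}
\end{theorem}

The stable case is handled as in \cite{Br}.

\begin{theorem}[\cite{BS,Lach}]\label{thm:stable}
If $M$ is stable, monadically NIP and primitive, then $\Aut(M)$ is the full symmetric group.
\end{theorem}
\begin{proof}
By Baldwin and Shelah \cite{BS}, a stable theory that is monadically NIP is monadically stable. Lachlan's theorem \cite{Lach} then provides an invariant finite set, and invariant equivalence relations $E_1\subseteq E_0$ on its complement, with the following property. Each $E_0$-class contains infinitely many $E_1$-classes, and $\Aut(M)$ induces every permutation of them. By primitivity, the finite set is empty, $E_0$ is universal and $E_1$ is equality.
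\end{proof}

We also use a standard consequence of NIP.

\begin{lemma}\label{lem:NIP}
In an NIP theory, each formula $\phi(x,\bar y)$ has a bound $N$ such that, for every totally indiscernible sequence and every $\bar b$, one of $\phi(x,\bar b)$ and $\neg\phi(x,\bar b)$ holds for at most $N$ terms.
\end{lemma}

\begin{definition}
A \emph{line} is an indiscernible sequence of elements that is not totally indiscernible, and whose index set is order-isomorphic to $\R$. We usually identify the index set with $\R$. A tuple is \emph{increasing} for a line $J$ if it has the same type as a finite subsequence of $J$.
\end{definition}

Every increasing bijection of $\R$ is induced on $J$ by an automorphism of $\C$. Since adjacent transpositions generate the finite symmetric groups, $J$ has a \emph{width} $m\geq1$ with the following property:
\begin{equation}\label{eq:swap}
\text{if $\bar l\,x\,y\,\bar r$ is increasing and $|\bar l|,|\bar r|\geq m$, then $\bar l\,y\,x\,\bar r$ is not increasing.}
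\end{equation}
Consequently,
\begin{equation}\label{eq:cut}
\text{if $\bar l\,x\,c\,y\,\bar r$ is increasing and $|\bar l|,|\bar r|\geq m$, then $x\not\equiv_{\bar l c\bar r}y$.}
\end{equation}

\begin{lemma}\label{lem:exists}
If $M$ is NIP and unstable, then $\C$ contains a line.
\end{lemma}
\begin{proof}
Some formula $\phi(x,\bar y)$ with $|x|=1$ has the order property. So there is an indiscernible sequence $(a_s\bar b_s:s\in\R)$ such that $\phi(a_s,\bar b_t)$ holds exactly when $s<t$. By Lemma \ref{lem:NIP}, $(a_s:s\in\R)$ is a line.
\end{proof}

\section{From coding to fast growth}

\begin{definition}
We call $M$ \emph{fast} if $F_M(n)\geq 2^n n!/p(n)$ for some polynomial $p$, and \emph{slow} otherwise.
\end{definition}

\begin{example}\label{ex:sharp}
The following structures are primitive and not highly homogeneous (see \cite{Cam87,Cam09}). Each shows that the base $2$ in Theorem \ref{thm:main} cannot be increased.
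\begin{enumerate}
\item The dense local order $S(2)$ has $F_M(n)=2^{n-1}(n-1)!$.
\item The homogeneous binary branching $C$-relation has $F_M(n)=(2n-3)!!$. This is the number of rooted binary trees with $n$ labelled leaves, and
\[(2n-3)!!=\frac{(n-1)!}{2^{n-1}}\binom{2n-2}{n-1}\geq\frac{2^{n-1}(n-1)!}{2n-1}.\]
\item The homogeneous $D$-relation with nodes of degree three has $F_M(n)=(2n-5)!!$, the corresponding number of unrooted trees.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:const}
Suppose that, for some fixed finite set $B$ and polynomial $p$, the $n$-tuples of distinct elements realize at least $2^n n!/p(n)$ types over $B$. Then $M$ is fast.
\end{lemma}
\begin{proof}
Let $k=|B|$. There are at most $(n+1)^k$ ways for entries of an $n$-tuple to coincide with elements of $B$. Given these coincidences, its type over $B$ is determined by the type of a tuple of at most $n+k$ distinct elements. As $F_M$ is non-decreasing,
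\[F_M(n+k)\geq \frac{2^n n!}{(n+1)^k p(n)}.\]
Finally, $2^{n+k}(n+k)!/(2^n n!)$ is a polynomial in $n$.
\end{proof}

\begin{lemma}\label{lem:coding}
If $M$ is slow, then it is monadically NIP.
\end{lemma}
\begin{proof}
Otherwise, Theorem \ref{thm:BL} gives coding on tuples. Put $k=\lceil n^{2/3}\rceil$, and let $B$ consist of the parameters of $\phi$ and $k$ of the tuples $\bar a_s$. Then $|B|=O(n^{2/3})$, and $\binom k2$ of the elements $c_{s,t}$ have pairwise different types over $B$. Extend a fixed enumeration of $B$ to an $n$-tuple of distinct elements by appending some of them. Different choices give different types, so
\[F_M(n)\geq\left(\tbinom k2-n\right)^{n-|B|}=n^{(4/3-o(1))n}>2^n n!.\qedhere\]
\end{proof}

\section{Lines in slow structures}

\emph{In this section and the next, $M$ is slow.} By Lemma \ref{lem:coding} and Theorem \ref{thm:BL}, we may use NIP, dp-minimality and triviality.

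\begin{definition}
Let $J=(a_s:s\in\R)$ be a line. Write $X_s$ for the set of $b\in\C$ such that $J_{<s}+b+J_{>s}$ is indiscernible. Such an element has \emph{position} $s$. For $K\subseteq\R$, put $X_K=\bigcup_{s\in K}X_s$. The corresponding sets for other lines $J'$, $J^1$ are written $X'_K$, $X^1_K$, and so on.
\end{definition}

The next lemma, together with Lemma \ref{lem:coding}, proves Theorem \ref{thm:insert}. Its first case is Simon's observation that lines in dp-minimal theories are distal \cite{Distal}, for which we include a proof.

\begin{lemma}\label{lem:position}
Let $J$ be a line.
\begin{enumerate}
\item An element $b$ lies in $X_s$ if and only if there is no open interval $K\ni s$ with $J_K$ indiscernible over $b$.
\item The sets $X_s$ are pairwise disjoint.
\item For each open interval $K$, bounded or not, $J_K$ is indiscernible over $\C\setminus X_K$.
\end{enumerate}
\end{lemma}
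\begin{proof}
Fix $b$. Call an open interval $K$ \emph{good} if $J_K$ is indiscernible over $b$, and call $s$ \emph{bad} if it lies in no good interval.

If $K$ is good, then $J_K$ is indiscernible over $\{b\}\cup J_{\R\setminus K}$, by triviality. Hence the union of two overlapping good intervals is good: the entries of a subsequence that lie in the left interval can be moved into the overlap without changing its type over $b$. By compactness of closed bounded intervals, an open interval with no bad point is good. Disjoint intervals give mutually indiscernible sequences, so by dp-minimality there is at most one bad point. If $b\in X_s$, then $s$ is bad by \eqref{eq:cut}. It remains to prove the converse. Then (ii) follows from the uniqueness of the bad point, and (iii) from triviality.

Suppose that $s$ is bad but $b\notin X_s$. Put $L=J_{<s}$ and $R=J_{>s}$. Both rays are good, so the type of $(b,a_{u_1},\dots,a_{u_n})$ depends only on the order type of $(s,u_1,\dots,u_n)$. Translating along $J$, we get for each $t$ an element $b_t$ that stands to $J$ and $t$ as $b$ stands to $J$ and $s$. After extracting an indiscernible sequence and applying an automorphism, we may assume that $(a_tb_t:t\in\R)$ is indiscernible and $b_s=b$.

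\emph{Case 1: $L+R$ is indiscernible over $b$.} Since $J$ is not, there are a finite $\bar e\subseteq L\cup R$, an open interval $U\ni s$ avoiding the indices of $\bar e$, and a formula $\chi$ such that, for $t,u\in U$,
\[\chi(a_u,b_t,\bar e)\iff u=t.\]
Take a bounded open interval $V\ni s$ whose closure $\overline V$ lies in $U$. The sequence $J_{U\setminus\overline V}$ has no endpoints. It is indiscernible over each $b_t$ with $t\in V$, and over each entry of $\bar e$. By triviality, it and $(b_t:t\in V)$ are mutually indiscernible over $\bar e$. Neither is indiscernible over $\bar e a_s$: for the first use \eqref{eq:cut}, and for the second use $\chi$. This contradicts dp-minimality.

\emph{Case 2: $L+R$ is not indiscernible over $b$.} Move the entries of a finite subsequence from $L$ to $R$ one at a time. Some move changes its type over $b$. This gives $\bar e$ and $U$ as above, and a formula $\phi$ such that, for distinct $t,u\in U$,
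\[\phi(a_u,b_t,\bar e)\iff u<t.\]
As $b\notin X_s$, we may enlarge $\bar e$ and shrink $U$ so that $b_t\not\equiv_{\bar e}a_u$ for all $t,u\in U$. By Lemma \ref{lem:NIP}, $(b_t:t\in\R)$ is a line. Add to $\bar e$ enough terms of both lines, with indices in $U$ on either side of $s$, for \eqref{eq:swap} to apply. Shrink $U$ to avoid these indices.

Now choose distinct $t_1,\dots,t_n\in U$ and elements $x_i\in\{a_{t_i},b_{t_i}\}$. The type of $(x_1,\dots,x_n)$ over $\bar e$ determines which line each $x_i$ was taken from. It also determines the order of the $t_i$, by \eqref{eq:swap} within a line and by $\phi$ between the lines. We obtain $2^n n!$ types, so $M$ is fast by Lemma \ref{lem:const}. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:refine}
Let $J$ and $J'=J_{<s}+N+J_{>s}$ be lines, where $N$ is indexed by a closed interval $I$, possibly a single point. Then $X'_t=X_t$ for all $t\neq s$ indexing $J$, and $X'_I=X_s$.
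\end{lemma}
\begin{proof}
The first claim holds because the criterion in Lemma \ref{lem:position}(i) is local. If $c\in X'_I$, then $J_{<s}+c+J_{>s}$ is indiscernible, so $c\in X_s$. Conversely, let $c\in X_s$. By \eqref{eq:cut}, $J'$ is not indiscernible over $c$, so $c$ has a position in $J'$. By the first claim, that position is in $I$.
\end{proof}

\begin{definition}
A set $Y\subseteq\C$ is a \emph{module} if all its elements have the same type over $\C\setminus Y$.
\end{definition}

\begin{lemma}\label{lem:module}
Let $J$ be a line and $K$ an open interval. If $s_1<\dots<s_n$ lie in $K$ and $b_i\in X_{s_i}$, then $(b_1,\dots,b_n)$ has the same type over $\C\setminus X_K$ as every subsequence of $J_K$ of length $n$. In particular, it is increasing. Moreover, $X_I$ is a module for every interval $I$, open or not.
\end{lemma}
\begin{proof}
Replace $a_{s_i}$ by $b_i$, one index at a time. By Lemma \ref{lem:refine}, each step gives a line with the same sets $X_t$. Apply Lemma \ref{lem:position}(iii) to the final line and to $J$, comparing with terms that were not replaced.

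For the last claim, take two elements of $X_I$ and a finite set $B$ disjoint from $X_I$. Some open interval contains the positions of both elements and no position of an element of $B$. Apply the first claim to this interval.
\end{proof}

The next two lemmas restrict how an arbitrary module can meet a line.

\begin{lemma}\label{lem:sandwich}
Let $J$ be a line of width $m$. Suppose $s_{-m-1}<\dots<s_{m+1}$ and $c_i\in X_{s_i}$ for each $i$. If $v$ has the same type as $c_0$ over $\{c_i:i\neq0\}$, then $v\in X_{[s_{-1},s_1]}$.
\end{lemma}
\begin{proof}
Let $\bar e$ list the $c_i$ with $|i|\geq2$. By Lemma \ref{lem:module} and \eqref{eq:cut}, we have $c_{-1}\not\equiv_{\bar e c_0}c_1$, and hence $c_{-1}\not\equiv_{\bar e v}c_1$. The module $X_{[s_{-1},s_1]}$ contains $c_{-1}$ and $c_1$ and avoids $\bar e$, so it contains $v$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $J$ be a line of width $m$, and let $Y$ be a module.
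\begin{enumerate}
\item If $Y$ meets $X_s$ and is not contained in it, then $X_K\subseteq Y$ for some non-empty open interval $K$.
\item Suppose $Y$ meets $X_s$ and $X_t$, where $s<t$, and at least $m+1$ terms of $J_{>t}$ lie outside $Y$. Then $X_r\subseteq Y$ for all but at most $m$ values $r\in(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that if $c_0\in Y$ and the other $c_i$ lie outside $Y$, then Lemma \ref{lem:sandwich} gives $Y\subseteq X_{[s_{-1},s_1]}$.

If the conclusion of (i) fails, we can choose such elements with $s_0=s$ and all the $s_i$ arbitrarily close to $s$. Thus $Y\subseteq X_s$, contrary to assumption.

If the conclusion of (ii) fails, we can choose them with $s_0=t$ and $s_{-1}>s$. Thus $Y$ avoids $X_s$, again contrary to assumption.
\end{proof}

Two elements with the same position may acquire different positions when the line is refined. We now isolate the pairs for which this is impossible.

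\begin{definition}
Distinct elements $b,c\in X_s$ are \emph{tied} if neither $J_{<s}+b+c+J_{>s}$ nor $J_{<s}+c+b+J_{>s}$ is indiscernible. A \emph{cluster} is a module contained in some $X_s$, with at least two elements, any two of which are tied.
\end{definition}

If $b$ and $c$ are distinct and not tied, then by compactness they are both terms of a line $J_{<s}+N+J_{>s}$ as in Lemma \ref{lem:refine}.

\begin{lemma}\label{lem:cluster}
If $X_0$ contains a tied pair, then it contains a cluster.
\end{lemma}
\begin{proof}
Put $L=J_{<0}$ and $R=J_{>0}$. Let $b$ belong to a tied pair, and let $C$ consist of $b$ and all elements tied to it.

Suppose distinct $c,c'\in C$ are not tied. Take a line $L+N+R$ having both as terms. The position of $b$ is an index of $N$, and it differs from that of $c$, say. Then $c$ is neither equal nor tied to $b$, a contradiction.

It remains to show that $C$ is a module. Consider the lines $J'=L+N+R$, as in Lemma \ref{lem:refine}, that have $b$ as a term. In each of them, every element of $C$ has the same position as $b$. By Lemma \ref{lem:module}, it suffices to find, for each finite $B$ disjoint from $C$, such a line in which no element of $B$ has the position of $b$.

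Start with $L+b+R$. Suppose the current line is $L'+b+R'$, and $c\in B$ has the position of $b$ in it. Since $c\notin C$, we may assume by symmetry that $L+b+c+R$ is indiscernible. By Lemma \ref{lem:position}(iii), $L'$ and $R'$ are mutually indiscernible over $bc$. They contain $L$ and $R$, so $L'+b+c+R'$ is indiscernible too. Fill in the gap between $b$ and $c$ to obtain a line. By Lemma \ref{lem:refine}, fewer elements of $B$ now have the position of $b$, so this process terminates.
\end{proof}

\section{Nested orders and forks}

We exclude two more configurations from slow structures. The first is an ordered family of ordered sets.

\begin{lemma}\label{lem:nested}
Let $J$ be a line with a cluster $C\subseteq X_0$, and let $J'$ be a line of width $m'$. There is no tuple $\bar u\,y\,y'\,\bar u'$, increasing for $J'$, such that $|\bar u|=|\bar u'|=m'+1$, the elements $y,y'$ lie in $C$, and $\bar u\bar u'$ is disjoint from $X_{[-1,1]}$.
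\end{lemma}
\begin{proof}
Suppose there is one. Replacing $J'$ by a conjugate, we may assume that the tuple is a subsequence of $J'$. By Lemma \ref{lem:arc}(ii), there is an open interval $K$ between the indices of $y$ and $y'$ with $X'_K\subseteq C$. Write $J'_K=(y_t:t\in K)$. This sequence is indiscernible over $\C\setminus C$, and \eqref{eq:swap} shows that $y_ty_{t'}\not\equiv_{\bar u\bar u'}y_{t'}y_t$ for $t\neq t'$.

Any two of the $y_t$ are tied. By indiscernibility, there are finite subsequences $\bar l\subseteq J_{<0}$ and $\bar r\subseteq J_{>0}$ such that $\bar l\,y_t\,y_{t'}\,\bar r$ is not increasing for $J$, for any $t\neq t'$. We may take both to be longer than the width of $J$.

Let $U\subseteq(-1,1)$ be an open interval around $0$ avoiding the indices of $\bar l\bar r$. The sequence $J_U$ is indiscernible over $\bar u\bar u'\cup J_{\R\setminus U}$. So for each $s\in U$ there is an automorphism $\tau_s$ that fixes $B=\bar l\bar r\bar u\bar u'$ pointwise and maps $X_0$ to $X_s$. Put $y_{s,t}=\tau_s(y_t)$.

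For distinct pairs $(s,t)$ and $(s',t')$, the tuple $\bar l\,y_{s,t}\,y_{s',t'}\,\bar r$ is increasing for $J$ exactly when $s<s'$. This follows from Lemma \ref{lem:module} and \eqref{eq:swap} if $s\neq s'$, and from the choice of $\bar l\bar r$ if $s=s'$. When $s=s'$, the type over $\bar u\bar u'$ determines whether $t<t'$.

Thus the type over $B$ of an $n$-tuple of distinct elements $y_{s,t}$ determines a linear order on its entries, together with a division of that order into consecutive blocks. All $2^{n-1}n!$ possibilities occur. So $M$ is fast by Lemma \ref{lem:const}, a contradiction.
\end{proof}

\begin{definition}
A \emph{fork} is a pair of lines $J^1,J^2$ that agree on $[0,\infty)$ and satisfy $J^1_{<0}\subseteq X^2_0$ and $J^2_{<0}\subseteq X^1_0$.
\end{definition}

Iterating a fork produces binary trees. The essential point in the next proof is that a tree can be recovered from the type of its leaves over a fixed finite set.

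\begin{lemma}\label{lem:fork}
There is no fork.
\end{lemma}
\begin{proof}
Suppose $J^1,J^2$ is a fork. The two lines are conjugate, since they share a tail; let $m$ be their width. The module $X^1_{<0}$ contains $J^1_{<0}$ and avoids $J^2$, so its elements all have the same type over $J^2$. This and the symmetric argument give
\begin{equation}\label{eq:fork}
X^1_{<0}\subseteq X^2_0,\qquad X^2_{<0}\subseteq X^1_0.
\end{equation}

Let $o_i$ be the term of $J^1$ with index $i$, and put $B=\{o_1,\dots,o_{m+2}\}$. Let $\LL$ be the family of conjugates of $J^1$ that have $o_i$ at index $i$ for $1\leq i\leq m+2$. Write $ab|c$ if, in some line of $\LL$, the three elements have positions satisfying
\[\pos(a),\pos(b)<\pos(c)<1.\]
This relation is symmetric in $a$ and $b$, and is invariant under automorphisms fixing $B$.

\emph{Claim 1: $ab|c$ and $ac|b$ cannot both hold.} Suppose they are witnessed by $J$ and $J'$, with position functions $\pos$ and $\pos'$. Put
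\[Y_1=X_{<\pos(c)},\qquad Y_2=X_{[\pos(c),1]}.\]
These are disjoint modules avoiding $o_2,\dots,o_{m+2}$, with $a,b\in Y_1$ and $c,o_1\in Y_2$. Apply Lemma \ref{lem:arc}(ii) to $J'$. For all but finitely many $r\in(\pos'(a),\pos'(b))$ we have $X'_r\subseteq Y_1$. For all but finitely many $r\in(\pos'(c),1)$ we have $X'_r\subseteq Y_2$. These two open intervals overlap, because $\pos'(a),\pos'(c)<\pos'(b)<1$. This contradicts the disjointness of $Y_1$ and $Y_2$.

\emph{Claim 2: Let $J\in\LL$ and $x<1$, and let $T$ be a finite rooted binary tree. The leaves $i$ of $T$ can be assigned distinct elements $c_i\in X_{<x}$ so that $c_ic_j|c_k$ whenever some rooted subtree contains $i$ and $j$ but not $k$.}

We use induction on the number of leaves, the case of one leaf being trivial. Choose $x'<x$. Map $J^1$ onto $J$ by an automorphism that sends index $0$ to index $x'$ and fixes the indices in $[1,\infty)$. The image of $J^2$, reindexed in the same way, is a line $J'\in\LL$. By \eqref{eq:fork},
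\[X_{<x'}\subseteq X'_{x'},\qquad X'_{<x'}\subseteq X_{x'}.\]
By induction, place one of the two subtrees below the root in $X_{<x'}$, and the other in $X'_{<x'}$. These sets are disjoint and lie in $X_{<x}$. A triple with two leaves in the first subtree and one in the second is witnessed by $J$. The opposite case is witnessed by $J'$. This proves Claim 2.

Two different rooted binary trees on the leaves $1,\dots,n$ differ on some triple of leaves. By Claim 1, the tuples supplied by Claim 2 then have different types over $B$. We obtain $(2n-3)!!$ types. By Example \ref{ex:sharp}(ii) and Lemma \ref{lem:const}, $M$ is fast, a contradiction.
\end{proof}

\section{The primitive case}

In the three lemmas of this section, $M$ is slow and primitive, and $J=(a_s:s\in\R)$ is a line.

\begin{lemma}\label{lem:copy}
Every module with at least two elements contains a conjugate of $X_{[-1,1]}$.
\end{lemma}
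\begin{proof}
Belonging to exactly the same conjugates of $X_0$ is an invariant equivalence relation. It is not universal, so it is equality. Hence, given two elements of the module, some conjugate $J'$ of $J$ has exactly one of them in $X'_0$. By Lemma \ref{lem:arc}(i), the module contains $X'_K$ for an open interval $K$. Now use an increasing bijection of $\R$ that carries $[-1,1]$ into $K$.
\end{proof}

\begin{lemma}\label{lem:noties}
If $X_0$ contains no tied pair, then $M$ is highly homogeneous.
\end{lemma}
\begin{proof}
By homogeneity, there are no tied pairs at any position of any conjugate of $J$. Put $X=X_\R$.

First let $A,A'\subseteq X$ be finite and of the same size. If two elements of $A\cup A'$ have the same position, refine the line so that both become terms. By Lemma \ref{lem:refine}, this does not change $X$, and it keeps different positions different. After finitely many steps, all elements of $A\cup A'$ have different positions. By Lemma \ref{lem:module},
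\begin{equation}\label{eq:move}
\text{$A$ and $A'$ have enumerations with the same type over $\C\setminus X$.}
\end{equation}

Next, if two conjugates of $X$ meet, then their intersection is infinite. Indeed, both are infinite modules, so this follows from Lemma \ref{lem:arc}(i).

Being joined by a finite chain of overlapping conjugates of $X$ is an invariant equivalence relation with infinite classes. It is therefore universal. So any finite set $A\subseteq\C$ is covered by conjugates $Y_1=X,Y_2,\dots,Y_k$ of $X$, in which each set after the first meets an earlier one. If $k>1$, choose $i<k$ with $Y_i\cap Y_k$ infinite. Replace $A\cap Y_k$ by a subset of $Y_i\cap Y_k$ of the same size. By \eqref{eq:move} for $Y_k$, the new set is conjugate to $A$, and it is covered by $Y_1,\dots,Y_{k-1}$.

By induction, every finite set is conjugate to a subset of $X$. One more application of \eqref{eq:move} gives $f_M(n)=1$ for all $n$.
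\end{proof}

To exclude tied pairs, we need a Ramsey theorem for trees. A non-empty set $V\subseteq\{0,1\}^N$ of strings, together with their longest common prefixes, forms a rooted binary tree with leaf set $V$. Its isomorphism type, including the left-to-right order, is the \emph{shape} of $V$. A \emph{comb} is a shape in which every right child is a leaf.

\begin{theorem}[\cite{Mil}; see also \cite{Ramsey}]\label{thm:ramsey}
For all shapes $T,T'$ and every $k$, there is $N$ with the following property. For every $k$-colouring of the subsets of $\{0,1\}^N$ of shape $T$, there is a set of shape $T'$ whose subsets of shape $T$ all have the same colour.
\end{theorem}

\begin{lemma}\label{lem:ties}
The set $X_0$ contains no tied pair.
\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{lem:cluster} gives a cluster $C\subseteq X_0$. Put $Z=X_{[-1,1]}$. We build a tree of conjugates of $Z$, make it indiscernible, and then contradict Lemma \ref{lem:nested} or Lemma \ref{lem:fork}.

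By Lemma \ref{lem:copy}, $C$ contains a conjugate of $Z$. Passing to two disjoint subintervals, we find automorphisms $\sigma_0,\sigma_1$ such that $\sigma_0Z$ and $\sigma_1Z$ are disjoint subsets of $C$. For a binary string $w=w_1\cdots w_k$, put $\sigma_w=\sigma_{w_1}\circ\dots\circ\sigma_{w_k}$. Then $\sigma_{w0}Z$ and $\sigma_{w1}Z$ are disjoint subsets of $\sigma_wC\subseteq\sigma_wZ$.

Fix $c\in C$ and put $c_v=\sigma_v(c)$. For strings with $|w|\leq|v|$, we have
\begin{equation}\label{eq:tree}
c_v\in\sigma_wC\text{ if $v$ extends $w$,}\qquad c_v\notin\sigma_wZ\text{ otherwise.}
\end{equation}
For $V\subseteq\{0,1\}^N$, let $\bar c_V$ list $(c_v:v\in V)$ in lexicographic order.

There are finitely many types in each arity. By repeated use of Theorem \ref{thm:ramsey} and K\"onig's lemma, we can therefore assign a type $p_T$ to each shape $T$ so that the following holds. For every shape $T$, there are $N$ and $V\subseteq\{0,1\}^N$ of shape $T$ such that $\bar c_{V'}$ realizes $p_{T'}$ whenever $V'\subseteq V$ has shape $T'$. In particular, the types assigned to combs are the types of the finite subsequences of an indiscernible sequence $S$, indexed by $\R$.

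We check that $S$ is a line. Let $m$ be the width of $J$, and let $\bar e$ consist of $m+1$ terms from each of $J_{(-1,0)}$ and $J_{(0,1)}$. The type of $a_0$ over $\bar e$ is isolated by a formula $\delta(x,\bar e)$. By Lemma \ref{lem:sandwich}, its solution set $D$ satisfies $C\subseteq X_0\subseteq D\subseteq Z$. Take a comb $V$ with $2n$ leaves such that $\bar c_V$ realizes the assigned type. Let $w$ be the longest common prefix of the first $n$ strings. By \eqref{eq:tree}, $\sigma_wD$ contains the first $n$ entries of $\bar c_V$ and none of the others. As $n$ is arbitrary, Lemma \ref{lem:NIP} shows that $S$ is not totally indiscernible. Let $m'$ be its width.

By compactness, there are sequences $L$ and $A$ indexed by $(-\infty,0)$, and $R$ indexed by $[0,\infty)$, such that each finite subsequence of $L+A+R$ realizes $p_T$ for the following shape $T$. Form a comb on its terms from $L$ and a comb on its terms from $A$. Make these the left and right subtrees of a common root, omitting any empty part. Then attach its terms from $R$ one at a time on the right, each under a new root.

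The sequences $L+R$, $A+R$ and $L+a+R$, for $a\in A$, give only combs. Hence $J^1=L+R$ and $J^2=A+R$ are lines conjugate to $S$, and $A\subseteq X^1_0$. The description of the shapes also shows that all elements of $L$ have the same type over $J^2$, and that $J^2_{<0}$ and $J^2_{>0}$ are indiscernible over each of them. By Lemma \ref{lem:position}, either $L\subseteq X^2_0$, or $J^2$ is indiscernible over $L$.

In the first case, $J^1,J^2$ is a fork, contrary to Lemma \ref{lem:fork}.

In the second case, $L+A+R$ is indiscernible, because $L+R$ is. Let $T$ be the shape given by $m'+1$ terms of $L$, two terms of $A$ and $m'+1$ terms of $R$. Then the realizations of $p_T$ are increasing for $S$. Choose $V$ of shape $T$ with $\bar c_V$ realizing $p_T$. Let $w$ be the longest common prefix of the two middle strings. No other string of $V$ extends $w$. By \eqref{eq:tree}, the two middle entries of $\sigma_w^{-1}(\bar c_V)$ lie in $C$, and all its other entries lie outside $Z$. This contradicts Lemma \ref{lem:nested}.
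\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be primitive and slow. We show that it is highly homogeneous. By Lemma \ref{lem:coding}, $M$ is monadically NIP. If it is stable, apply Theorem \ref{thm:stable}. If it is unstable, then Lemma \ref{lem:exists} provides a line, and Lemmas \ref{lem:ties} and \ref{lem:noties} apply.
\end{proof}

\section{Questions}

The polynomial in Theorem \ref{thm:main} depends on $M$, because our counting arguments name finitely many parameters. We have not determined whether one polynomial works for all $M$. The slowest structure in Example \ref{ex:sharp} is the $D$-relation, whose labelled growth rate is of order $2^n n!/n^{5/2}$.

\begin{question}
Does every primitive $M$ that is not highly homogeneous satisfy $F_M(n)\geq(2n-5)!!$ for all large $n$?
\end{question}

Local orders and binary trees attain the base $2$ for different reasons, corresponding to Case 2 of Lemma \ref{lem:position} and to Lemma \ref{lem:fork}. It is natural to ask whether there are other extremal structures.

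\begin{question}
Suppose $M$ is primitive and $(F_M(n)/n!)^{1/n}\to2$. Must $M$ be a reduct of one of the structures in Example \ref{ex:sharp}?
\end{question}

Without primitivity, bases strictly between $1$ and $2$ do occur. A dense linear order of infinite pure sets is counted by the ordered Bell numbers, and so has base $1/\ln2$. The results of Sections 4 and 5 apply to all slow structures, and may help with a labelled counterpart of the classification in \cite{Bodor}.

\begin{question}
Which numbers in $[1,2)$ occur as $\limsup_n(F_M(n)/n!)^{1/n}$?
\end{question}

\end{document}
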